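\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Square-free numbers in short intervals and the independence of their gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound exponential sums whose phase counts the square-free numbers in a short interval. This has two consequences. The first is a local limit theorem for the count. The second is that distant gaps between square-free numbers are asymptotically independent, to all orders. The covariance of gaps $h$ places apart decays in mean square with the exact exponent $7/16$.
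\end{abstract}
\maketitle

\section{Introduction}
An interval of length $H$ should contain about $\rho H$ square-free numbers, where $\rho=6/\pi^2$. To describe the fluctuations we set
\[
N(n,H):=\sum_{0<j\leq H}\mu^2(n+j),\qquad \M_n\,a(n):=\lim_{X\to\infty}\frac1X\sum_{n\leq X}a(n).
\]
The mean values in our theorems exist by results of Mirsky \cite{Mirsky} and Hooley \cite{Hooley} (cf. Section \ref{sec:model}). Hall \cite{Hall1} showed that as $H\to\infty$ the variance of $N(n,H)$ is asymptotic to
\[
\sigma_H^2:=\frac{\zeta(3/2)}{\pi}\prod_p\Bigl(1-\frac3{p^2}+\frac2{p^3}\Bigr)H^{1/2}.
\]
Gorodetsky, Mangerel, and Rodgers \cite{GMR} answered a question of Hall \cite{Hall2} by proving that $(N(n,H)-\rho H)/\sigma_H$ is asymptotically Gaussian.

A central limit theorem sees $N(n,H)$ only at the scale $H^{1/4}$. It does not tell us, for instance, whether the count is odd about half of the time. Our first result determines how often each individual value is taken.

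\begin{theorem}\label{thm:local}
As $H\to\infty$ we have, uniformly for $m\in\Z$,
\[
\M_n\,\1_{N(n,H)=m}=\frac1{\sqrt{2\pi}\,\sigma_H}\Bigl(\exp\Bigl(-\frac{(m-\rho H)^2}{2\sigma_H^2}\Bigr)+o(1)\Bigr).
\]
\end{theorem}

Control of the exact count is also what one needs to study the square-free numbers $s_1<s_2<\cdots$ by their index. The gaps $\gamma_n:=s_{n+1}-s_n$ have a limiting distribution, whose moments were investigated by Erd\H os \cite{Erdos} and Hooley \cite{Hooley}. The sequence $\mu^2(n)$ is almost periodic, so its correlations do not decay (cf. Sarnak \cite{Sarnak} and Cellarosi and Sinai \cite{CS}). We show that the sequence of gaps behaves in the opposite way.

\begin{theorem}\label{thm:mixing}
Fix $k,\ell\geq1$ and $f_1,\dots,f_k:\mathbb N^\ell\to[-1,1]$. As $\min_j(h_{j+1}-h_j)\to\infty$ we have
\[
\M_n\prod_{j=1}^k f_j(\gamma_{n+h_j},\dots,\gamma_{n+h_j+\ell-1})\longrightarrow\prod_{j=1}^k\M_n\,f_j(\gamma_n,\dots,\gamma_{n+\ell-1}).
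\]
\end{theorem}

For the covariance $C(h):=\M_n(\gamma_n-1/\rho)(\gamma_{n+h}-1/\rho)$ we obtain a power saving, with the sharp exponent on average.

\begin{theorem}\label{thm:cov}
We have $|C(h)|\leq h^{-3/8+o(1)}$ as $h\to\infty$, and as $K\to\infty$
\[
\sum_{1\leq h\leq K}C(h)^2=K^{1/8+o(1)}.
\]
\end{theorem}

Thus $|C(h)|\leq h^{-7/16+\eps}$ for almost all $h$, while $|C(h)|\geq h^{-7/16-\eps}$ for infinitely many $h$. To our knowledge it was not previously known that $C(h)\to0$.

\subsection{Exponential sum estimates}
All three theorems rest on bounds for
\[
\phi_H(\theta):=\M_n\,e(\theta N(n,H)),\qquad e(t):=e^{2\pi it}.
\]
The following is proved in Section \ref{sec:expproof}. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$.

\begin{theorem}\label{thm:exp}
There is an absolute constant $c>0$ such that for all $H\geq2$ and $A>0$
\[
\phi_H(\theta)\ll_A\begin{cases}\exp(-c\|\theta\|^2H^{1/2})+H^{-1/10},&\|\theta\|\leq H^{-1/4}(\log H)^2,\\ H^{-A},&\|\theta\|>H^{-1/4}(\log H)^2.\end{cases}
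\]
\end{theorem}

The second bound survives the insertion of an arbitrary bounded weight depending on the square-free numbers near the interval but outside it (Lemma \ref{le:large}). This is the form used for the gaps.

\subsection{Remarks}
\begin{enumerate}
\item The square-free shift is a rotation on a compact group \cite{CS}, and the gaps are generated by a first return map of this rotation. Theorem \ref{thm:mixing} says that the gap process is mixing of all orders. In Section \ref{sec:mixproof} we also show that its spectrum is absolutely continuous. Friedman and Ornstein \cite{FO} proved that every aperiodic ergodic transformation has some mixing first return map, on a set built for the purpose. For the analogous map that generates the Farey fractions, Cheung and Quas \cite{CQ} proved weak mixing. Their argument also exploits rare changes in the number of returns.
\item Let $Q(n)$ count the square-free numbers up to $n$. Theorem \ref{thm:exp} and van der Corput's inequality give $\M_n\,e(\theta Q(n)+\beta n)=0$ for $\theta\notin\Z$ and all $\beta$. Hence the pair $(n,Q(n))$ is equidistributed to every modulus.
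\item We always let $X\to\infty$ first. The central limit theorem of \cite{GMR} holds for $H=X^{o(1)}$, and we do not prove the local theorem in that range. We also leave open where the best point-wise exponent for $C(h)$ lies in $[3/8,7/16]$.
\end{enumerate}

\subsection{Sketch of the proof}
This subsection is only heuristic. A prime $p\asymp H^{1/2}$ with $p^2>H$ removes at most one element from an interval of length $H$. After suitable conditioning, such primes contribute a sum of about $H^{1/2}/\log H$ independent Bernoulli variables to $N(n,H)$. This is the Bernoulli part method of McDonald \cite{McDonald}, and it handles $\|\theta\|>H^{-1/4}(\log H)^2$. It misses the scale of the central limit theorem by a power of $\log H$, because the variance comes from all square-free moduli of size $H^{1/2}$ and few of these are prime. We recover the loss from the moduli $pd\asymp H^{1/2}$ with a small factor $d$, which have positive density.

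For the gaps, the first argument removes all frequencies $\|\theta\|>h^{-1/4+\eps}$ from a correlation at distance $h$. The remaining frequencies remember the almost periodicity of $\mu^2$. A period $d^2$ in $n$ becomes a period $\rho d^2$ in the index, and it stays in phase for $h$ steps as long as $d^2$ exceeds the typical fluctuation $h^{1/4}$. So we expect $C(h)$ to resemble
\[
\sum_{d\asymp h^{1/8}}\frac{\mu^2(d)}{d^4}\cos\Bigl(\frac{2\pi h}{\rho d^2}\Bigr).
\]
The trivial bound for this sum is $h^{-3/8}$, and square-root cancellation gives $h^{-7/16}$.

\section{Lemmas on the square-free process}
Throughout, $A>0$ is arbitrarily large and $0<\eps<1/100$. Implied constants may depend on $A$, $\eps$, a parameter $B$, and fixed smooth cutoffs.

\subsection{The random model}\label{sec:model}
Let $\P$ be the Haar probability measure on $\prod_p\Z/p^2\Z$, and let $T$ be the ergodic rotation $\omega\mapsto\omega+(1,1,\dots)$. For $j\in\Z$ set
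\[
\eta_j(\omega):=\prod_p\1_{\omega_p+j\not\equiv0\ (p^2)}=\eta_0(T^j\omega).
\]
Mirsky's theorem \cite{Mirsky} states that every finite pattern occurs in $(\mu^2(n+j))_j$ with a density equal to its probability for $(\eta_j)_j$.

For $\xi\in\mathbb Q/\Z$ with cube-free denominator, let $r(\xi)$ be the product of the primes dividing the denominator, and let $\chi_\xi$ be the character with $\chi_\xi(1,1,\dots)=e(\xi)$. Expanding each factor of $\eta_j$ into additive characters, we get the orthogonal expansion
\begin{equation}\label{eq:fourier}
\eta_j=\sum_\xi c(\xi)e(\xi j)\chi_\xi,\qquad c(\xi)=\rho\prod_{p|r(\xi)}\frac{-1}{p^2-1},\qquad \frac{\rho}{r(\xi)^2}\leq|c(\xi)|\ll\frac1{r(\xi)^2}.
\end{equation}
For a finite set of primes $\mathcal P$ we write $\eta_j^{\mathcal P}\geq\eta_j$ for the same product taken over $p\notin\mathcal P$. It has the expansion \eqref{eq:fourier} with $\rho$ replaced by a number in $[\rho,1]$ and with $r(\xi)$ free of primes from $\mathcal P$.

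Label the points of $\{j:\eta_j=1\}$ as $\cdots<x_0\leq0<x_1<\cdots$ and put $g_m:=x_{m+1}-x_m$. For $x\in\Z$ define
\[
N(x):=m\quad\text{if }x_m\leq x<x_{m+1},\qquad\Delta(x):=N(x)-\rho x.
\]
Then $N(y)-N(x)=\sum_{x<j\leq y}\eta_j$ and $\phi_H(\theta)=\E\,e(\theta N(H))$. Letting $X\to\infty$ in the moment asymptotics of \cite{GMR} gives the following.

\begin{lemma}\label{le:GMR}
For each fixed $k$, the moment $\E(\Delta(H)/\sigma_H)^k$ tends to the $k$th moment of the standard Gaussian as $H\to\infty$.
\end{lemma}

In particular $\E|\Delta(H)|^k\ll_kH^{k/4}$. Since $\rho>1/2$, Markov's inequality gives for every interval of integers $I$
\begin{equation}\label{eq:few}
\P\Bigl(\sum_{j\in I}\eta_j<|I|/2\Bigr)\ll|I|^{-A}.
\end{equation}
In the same way, by a union bound, the event
\begin{equation}\label{eq:good}
\mathcal G_K:=\bigl\{|\Delta(x)-\Delta(y)|\leq K^\eps|x-y|^{1/4}\text{ for all }|x|,|y|\leq4K\bigr\}
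\end{equation}
has probability $1-O(K^{-A})$. On $\mathcal G_K$ we have $N(2K)>K$ once $K$ is large.

Let $\P^0$ and $\E^0$ denote conditioning on $\eta_0=1$. The first return map $\tau=T^{x_1}$ preserves $\P^0$, is ergodic, and satisfies $g_m=g_0\circ\tau^m$. By \eqref{eq:few} all moments of $g_0$ are finite. Sorting by the value of $x_0$ gives Kac's formula
\begin{equation}\label{eq:kac}
\E\,\Phi=\rho\,\E^0(g_0\Phi)
\end{equation}
for any integrable function $\Phi$ of the sequence $(g_m)$. In particular $\E^0g_0=1/\rho$.

By Mirsky's theorem, each value of $(\gamma_n,\dots,\gamma_{n+L})$ occurs with a density equal to its $\P^0$-probability for $(g_0,\dots,g_L)$. These probabilities sum to $1$, so the mean value of any bounded function of finitely many gaps is the corresponding $\E^0$. Hooley's bound $\sum_{n\leq X}\gamma_n^3\ll X$ \cite{Hooley} makes $\gamma_n\gamma_{n+h}$ uniformly integrable, and hence also
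\begin{equation}\label{eq:nu}
C(h)=\E^0(g_0-1/\rho)(g_h-1/\rho)=\int e(ht)\,d\nu(t).
\end{equation}
Here $\nu$ is the spectral measure of $g_0-1/\rho$, a finite, even, positive measure on $\R/\Z$. We identify $\R/\Z$ with $[-1/2,1/2)$.

\subsection{Large primes: a Bernoulli part}
\begin{lemma}\label{le:large}
Let $I\subset J$ be intervals of integers with $|I|=H\geq2$ and $|J|\leq BH$. Let $F$ be a function of $(\eta_j)_{j\in J\setminus I}$ with $|F|\leq1$. Then for some $c=c(B)>0$
\[
\E\Bigl(F\,e\Bigl(\theta\sum_{j\in I}\eta_j\Bigr)\Bigr)\ll\exp\Bigl(-\frac{c\|\theta\|^2H^{1/2}}{\log H}\Bigr)+H^{-A}.
\]
\end{lemma}
\begin{proof}
We may suppose that $H$ is large. Let $\mathcal P$ be the set of primes in $(2|J|^{1/2},4|J|^{1/2}]$, so that $|\mathcal P|\asymp H^{1/2}/\log H$. For $p\in\mathcal P$ the class $-\omega_p$ modulo $p^2$ meets $J$ at most once, and it contains each point of $J$ with probability $p^{-2}$. We may therefore generate $(\eta_j)_{j\in J}$ from $\eta^{\mathcal P}$ as follows. Independently for each $p$, choose $j_p$ uniformly in $J$, and choose an independent $b_p\in\{0,1\}$ with
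\[
\P(b_p=1)=q_p:=|J|/p^2\in[1/16,1/4].
\]
Then delete the point $j_p$ if $b_p=1$.

By \eqref{eq:few} we may assume that $S:=\{j\in I:\eta_j^{\mathcal P}=1\}$ has at least $H/2$ elements. Call $p$ \emph{isolated} if $j_p\in S$ and $j_p\neq j_{p'}$ for all $p'\neq p$. Given $\eta^{\mathcal P}$, each $p$ is isolated with probability at least
\[
\frac1{2B}\Bigl(1-\frac1{|J|}\Bigr)^{|\mathcal P|}\geq\frac1{4B}.
\]
Moving one $j_p$ changes the number of isolated primes by at most $2$. By the bounded differences inequality \cite{McDiarmid}, this number is at least $|\mathcal P|/(8B)$ outside an event of probability at most $\exp(-|\mathcal P|/(128B^2))$.

Now condition on $\eta^{\mathcal P}$, on all the $j_p$, and on $b_p$ for the primes that are not isolated. This determines $F$, and $\sum_{j\in I}\eta_j$ becomes a constant minus the sum of $b_p$ over the isolated primes. Each of these primes contributes an independent factor of modulus
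\[
|1-q_p+q_pe(-\theta)|=\bigl(1-4q_p(1-q_p)\sin^2\pi\theta\bigr)^{1/2}\leq\exp(-\|\theta\|^2/4).\qedhere
\]
\end{proof}

\subsection{Medium primes: variance in progressions}
The next lemma bounds a variance from below by keeping only selected Fourier coefficients, an idea that goes back to Roth \cite{Roth}.

\begin{lemma}\label{le:medium}
Let $H$ be large and let $\mathcal P$ be the set of primes in $(H^{9/20},H^{1/2}]$. For $p\in\mathcal P$ let $V_p$ be the variance, conditional on $\eta^{\mathcal P}$, of
\[
R_p:=\sum_{\substack{0<j\leq H\\ j\equiv-\omega_p\ (p^2)}}\eta_j^{\mathcal P}.
\]
Then $\sum_{p\in\mathcal P}V_p\gg H^{1/2}$ with probability $1-O(H^{-1/2})$.
\end{lemma}
\begin{proof}
Put $E(\beta):=\sum_{0<j\leq H}e(\beta j)$ and $W(\alpha):=\sum_{0<j\leq H}\eta_j^{\mathcal P}e(\alpha j)$. Parseval's identity modulo $p^2$ gives
\begin{equation}\label{eq:parseval}
V_p=p^{-4}\sum_{b\not\equiv0\ (p^2)}|W(b/p^2)|^2.
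\end{equation}
Let $d$ be square-free with $2H^{1/2}<pd\leq4H^{1/2}$, so that $d\leq4H^{1/20}$. With a bar denoting the inverse modulo the denominator, set
\[
\alpha=\overline{d^2}/p^2,\qquad\xi_0=\overline{p^2}/d^2,\qquad\text{so that}\qquad\alpha+\xi_0\equiv(pd)^{-2}\pmod1.
\]
We insert the expansion \eqref{eq:fourier} for $\eta^{\mathcal P}$ into $W(\alpha)$. Since $H/(pd)^2<1/4$, we have $|E(\alpha+\xi_0)|\geq H/2$, and the term $\xi=\xi_0$ has modulus at least $H/(4d^2)$. By orthogonality, the sum of the other terms has mean square
\begin{equation}\label{eq:rest}
\ll\sum_{r\geq1}r^{-4}\sum_{\substack{a\ (r^2)\\ a/r^2\neq\xi_0}}|E(\alpha+a/r^2)|^2.
\end{equation}
For $r\leq p/2$ we have $\|a/r^2-\xi_0\|\geq(dr)^{-2}\geq4(pd)^{-2}$, and so $\|\alpha+a/r^2\|\gg(dr)^{-2}$. The points $a/r^2$ are $r^{-2}$-spaced, so the inner sum is $O((dr)^4)$. For $r>p/2$, opening the square bounds the inner sum by $r^2H+H^2$. Hence \eqref{eq:rest} is
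\[
\ll d^4p+H/p+H^2/p^3\ll d^3H^{1/2}.
\]
By Chebyshev's inequality, $|W(\alpha)|\geq H/(8d^2)$ outside an event of probability $O(d^7H^{-3/2})$. There are $O(H^{1/2})$ pairs $(p,d)$, so this holds for all of them with probability $1-O(H^{-13/20})$.

For each $p$ there are $\gg H^{1/2}/p$ values of $d$. They give distinct non-zero classes $\overline{d^2}$, since $d<p$. Each contributes $\gg H^2/(pd)^4\gg1$ to \eqref{eq:parseval}. The lemma follows from $\sum_{p\in\mathcal P}1/p\gg1$.
\end{proof}

\subsection{Spacing of the frequencies}
\begin{lemma}\label{le:spacing}
For $K\geq1$ and $|\beta|\leq1/2$ we have
\[
\sum_{\xi\neq0}\frac{|c(\xi)|^2}{(1+K\|\beta+\xi\|)^{1/2}}\ll K^{-1/2}+\beta^2.
\]
\end{lemma}
\begin{proof}
Split into dyadic ranges $D\leq r(\xi)<2D$. Such a range contains $O(D^3)$ points, which are $(16D^4)^{-1}$-spaced. Leaving out the point nearest to $-\beta$, they contribute
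\[
\ll D^{-4}\sum_{1\leq i\ll D^3}(Ki/D^4)^{-1/2}\ll(KD)^{-1/2}.
\]
If $|\beta|\leq1/(8D^2)$, the nearest point has $\|\beta+\xi\|\geq1/(8D^2)$ and contributes $O(D^{-3}K^{-1/2})$. Otherwise it contributes $O(D^{-4})$, and these terms sum to $O(\beta^2)$.
\end{proof}

We also recall the large sieve \cite[Theorem 7.7]{IK}. For $\delta$-spaced points $\alpha_i\in\R/\Z$ and coefficients $a_x$ supported on $L$ consecutive integers,
\begin{equation}\label{eq:ls}
\sum_i\Bigl|\sum_xa_xe(\alpha_ix)\Bigr|^2\leq(L+\delta^{-1})\sum_x|a_x|^2.
\end{equation}

\section{Certain exponential sums over gaps}
For real $\Phi,\Psi\in L^2(\P^0)$ let $\nu_{\Phi,\Psi}$ be the complex measure on $\R/\Z$ with
\[
\int e(mt)\,d\nu_{\Phi,\Psi}(t)=\E^0(\Phi\cdot\Psi\circ\tau^m)\qquad(m\in\Z).
\]
Fix a smooth even function $\psi$ with $\1_{[-1,1]}\leq\psi\leq\1_{[-2,2]}$. We first use Lemma \ref{le:large} to discard the high frequencies.

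\begin{proposition}\label{pr:high}
Let $B,h\geq1$ be integers and let $h^{-1/4+\eps}\leq\Theta\leq1/8$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi$ is a function of $(g_m)_{-Bh\leq m<0}$, $\Psi$ is a function of $(g_m)_{0\leq m<Bh}$, and both take values in $[-2,2]$.
\item[(b)] $\Phi=\Psi=g_0-1/\rho$.
\end{enumerate}
Then
\[
\int(1-\psi(t/\Theta))e(ht)\,d\nu_{\Phi,\Psi}(t)\ll h^{-A}.
\]
\end{proposition}
\begin{proof}
Write $1-\psi(t/\Theta)=\sum_m\kappa(m)e(mt)$. Then $|\kappa(m)|\leq1$ and $\sum_m\kappa(m)=0$. Integration by parts gives $\kappa(m)\ll(\Theta|m|)^{-A}$, and therefore $\kappa(m)\ll|m|^{-A}$ for $|m|\geq h/2$.

In case (a) put $F_x:=\eta_0\Phi\cdot(\eta_0\Psi)\circ T^x$. Sorting by the value $x$ of $x_m$, we get
\[
\rho\,\E^0(\Phi\cdot\Psi\circ\tau^m)=\sum_{x\in\Z}\E(F_x\1_{N(x)=m}).
\]
In case (b) put $F_x:=1$. By \eqref{eq:kac} the right-hand side is then $\E g_m=\rho\,\E^0(g_0g_m)$, which differs from the left-hand side by a constant. As $\sum_m\kappa(m)=0$, in both cases our integral equals
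\[
\rho^{-1}\sum_{x\in\Z}\E\bigl(F_x\,\kappa(N(x)-h)\bigr).
\]
For $-h\leq x\leq h/2$ we have $N(x)-h\leq-h/2$, so these terms are $O(h^{-A})$. For $x<-h$ the term is $O(|x|^{-A})$ by \eqref{eq:few} and the decay of $\kappa$.

Let $x>h/2$. We replace $F_x$ by $0$ if one of the intervals $[-4Bx,0)$ and $(x,x+4Bx]$ contains fewer than $Bh$ of the points $x_m$. By \eqref{eq:few} this costs $O(x^{-A})$. Afterwards $F_x$ is a function of $(\eta_j)_{j\in J\setminus I}$ with $I=(0,x)$ and $J=[-4Bx,x+4Bx]$. We substitute
\[
\kappa(N(x)-h)=\int(1-\psi(t/\Theta))\,e\bigl(t(h-\eta_x)\bigr)\,e\Bigl(-t\sum_{j\in I}\eta_j\Bigr)dt
\]
and apply Lemma \ref{le:large}. On the support of the integrand we have $\|t\|^2x^{1/2}\geq\Theta^2x^{1/2}\gg x^{2\eps}$, so the term is $O(x^{-A})$. We conclude by summing over $x$.
\end{proof}

For the low frequencies, fix a smooth $w\geq0$, supported on $[0,1]$ and not identically zero. For a large integer $K$ set
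\[
G(m):=w(m/K)e(\theta m),\qquad\Sigma(\theta):=\sum_m(g_m-1/\rho)G(m).
\]
There are $g_m$ integers $x$ with $N(x)=m$, and exactly one of them has $\eta_x=1$. Hence
\begin{equation}\label{eq:two}
\Sigma(\theta)=\sum_xG(N(x))-\rho^{-1}\sum_mG(m)=-\rho^{-1}\sum_x(\eta_x-\rho)G(N(x)).
\end{equation}
By \eqref{eq:kac} and the finiteness of the moments of $g_0$, the $L^4$-norm of $\Sigma(\theta)$ is $O(K)$ for both $\P$ and $\P^0$. Events of probability $O(K^{-A})$ may thus be ignored in its mean square. Applying this to the event $g_0>K^\eps$, we get from \eqref{eq:kac}
\begin{equation}\label{eq:compare}
\rho\,\E^0|\Sigma(\theta)|^2\leq\E|\Sigma(\theta)|^2\leq K^\eps\,\E^0|\Sigma(\theta)|^2+O(1).
\end{equation}

\begin{proposition}\label{pr:upper}
The measure $\nu$ in \eqref{eq:nu} satisfies
\begin{align}
\nu([-\Theta,\Theta])&\ll\Theta^{3/2-2\eps}&&\text{for }0<\Theta\leq1/2,\label{eq:mass}\\
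\nu\bigl([\theta-\tfrac1{8K},\theta+\tfrac1{8K}]\bigr)&\ll K^{-1/2+7\eps}&&\text{for }|\theta|\leq2K^{-1/4+\eps}.\label{eq:peak}
\end{align}
\end{proposition}
\begin{proof}
If $\eta_0=1$, then $\sum_{0\leq m<K}(g_m-1/\rho)=x_K-K/\rho=-\Delta(x_K)/\rho$. On $\mathcal G_K$ we have $x_K\leq2K$, so this is $O(K^{1/4+\eps})$. The complement of $\mathcal G_K$ is negligible as above, and so
\[
K^2\nu\bigl([-\tfrac1{8K},\tfrac1{8K}]\bigr)\ll\int\Bigl|\sum_{0\leq m<K}e(mt)\Bigr|^2d\nu(t)\ll K^{1/2+2\eps}.
\]
This proves \eqref{eq:mass}.

In the same way, the left-hand side of \eqref{eq:peak} is $\ll K^{-2}\E^0|\Sigma(\theta)|^2$. By \eqref{eq:compare} it is enough to show that
\begin{equation}\label{eq:goal}
\E\,\1_{\mathcal G_K}|\Sigma(\theta)|^2\ll K^{3/2+7\eps}.
\end{equation}
Write $G(N(x))=e(\rho\theta x)V(x)$ with $V(x):=w(N(x)/K)e(\theta\Delta(x))$. On $\mathcal G_K$ the function $V$ is supported on $(0,2K)$, and for $1\leq L\leq K$
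\[
V(x+L)-V(x)\ll L/K+|\theta|K^\eps L^{1/4}\ll K^{2\eps}(L/K)^{1/4}.
\]
With $\widehat V(\alpha):=\sum_xV(x)e(-\alpha x)$, Plancherel's theorem gives
\[
\int|\widehat V(\alpha)|^2d\alpha\ll K,\qquad\int|\widehat V(\alpha)|^2|e(L\alpha)-1|^2d\alpha\ll K^{1+4\eps}(L/K)^{1/2}.
\]
We use the first bound for $\|\alpha\|\leq1/K$. We use the second for $1/(4L)\leq\|\alpha\|\leq1/(2L)$, where $L\leq K$ runs over the powers of $2$. This yields
\begin{equation}\label{eq:sobolev}
\int|\widehat V(\alpha)|^2(1+K\|\alpha\|)^{1/2}d\alpha\ll K^{1+5\eps}\qquad\text{on }\mathcal G_K.
\end{equation}
Let $P(\beta):=\sum_{0<x\leq2K}(\eta_x-\rho)e(\beta x)$. On $\mathcal G_K$, the second formula in \eqref{eq:two} reads
\[
\Sigma(\theta)=-\rho^{-1}\int P(\rho\theta+\alpha)\widehat V(\alpha)\,d\alpha.
\]
By Cauchy-Schwarz, \eqref{eq:sobolev}, and \eqref{eq:fourier}, the left-hand side of \eqref{eq:goal} is
\begin{align*}
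&\ll K^{1+5\eps}\int\frac{\E|P(\rho\theta+\alpha)|^2}{(1+K\|\alpha\|)^{1/2}}\,d\alpha\\
&\ll K^{3+5\eps}\sum_{\xi\neq0}|c(\xi)|^2\int\frac{d\alpha}{(1+K\|\rho\theta+\xi+\alpha\|)^2(1+K\|\alpha\|)^{1/2}}.
\end{align*}
Since $1+K\|\beta\|\leq(1+K\|\beta+\alpha\|)(1+K\|\alpha\|)$, the last integral is $\ll K^{-1}(1+K\|\rho\theta+\xi\|)^{-1/2}$. Lemma \ref{le:spacing} now gives the bound $K^{2+5\eps}(K^{-1/2}+\theta^2)$, and \eqref{eq:goal} follows.
\end{proof}

The next proposition detects the peaks of $\nu$ coming from the periods $d^2$.

\begin{proposition}\label{pr:lower}
Let $D=K^{1/8+2\eps}$, let $\mathcal D$ be the set of square-free integers in $(D,2D]$, and put $\theta_d=1/(\rho d^2)$. For large $K$ we have
\[
\sum_{d\in\mathcal D}\E^0|\Sigma(\theta_d)|^2\gg K^{2-\eps}D^{-3}.
\]
\end{proposition}
\begin{proof}
Put $u(x):=w(\rho x/K)$, $U_k(x):=u(x)\Delta(x)^k$, and $Z_k(d):=\sum_xU_k(x)e(x/d^2)$. We use the first formula in \eqref{eq:two} with $\theta=\theta_d$, noting that $e(\theta_dN(x))=e(x/d^2)e(\theta_d\Delta(x))$. Poisson summation shows that $\sum_mG(m)$ and $Z_0(d)$ are $O(1)$. On $\mathcal G_K$ the functions $w(N(x)/K)$ and $u(x)$ are supported on $[0,2K]$ and differ by $O(K^{-3/4+\eps})$. Expanding $e(\theta_d\Delta(x))$ in a power series, we obtain on $\mathcal G_K$
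\begin{equation}\label{eq:taylor}
\Sigma(\theta_d)=\sum_{k\geq1}\frac{(2\pi i\theta_d)^k}{k!}Z_k(d)+O(K^{1/4+\eps}).
\end{equation}
We estimate each term in the seminorm $\|Z\|_*:=(\sum_{d\in\mathcal D}\E\,\1_{\mathcal G_K}|Z(d)|^2)^{1/2}$.

For $k=1$, take $\xi=-1/d^2$. By \eqref{eq:fourier}, the coefficient of $\chi_\xi$ in $Z_1(d)$ is
\[
\frac{c(\xi)}{1-e(1/d^2)}\sum_xu(x)\bigl(1-e(x/d^2)\bigr),
\]
which has modulus $\asymp K$. Thus $\E|Z_1(d)|^2\gg K^2$. Since always $Z_1(d)\ll K^2$, the same lower bound holds after restricting to $\mathcal G_K$. So the term $k=1$ in \eqref{eq:taylor} has seminorm $\gg KD^{-3/2}$.

For $k\geq2$, put $L=\lfloor D^2/2\rfloor$ and $Y=2K^{1/4+\eps}$. For $d\in\mathcal D$ we have $|e(-L/d^2)-1|\gg1$ and
\[
\bigl(e(-L/d^2)-1\bigr)Z_k(d)=\sum_x\bigl(U_k(x+L)-U_k(x)\bigr)e(x/d^2).
\]
On $\mathcal G_K$ we have $|\Delta(x)|\leq Y$ for $|x|\leq4K$, and hence, uniformly in $k$,
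\[
U_k(x+L)-U_k(x)\ll kY^{k-1}K^\eps L^{1/4}+Y^kL/K\ll kY^{k-1}K^\eps D^{1/2}.
\]
The points $1/d^2$ are spaced by $\gg D^{-3}\geq1/K$, so \eqref{eq:ls} gives $\|Z_k\|_*\ll kY^{k-1}K^{1+\eps}D^{1/2}$. Since $\theta_dY\ll K^{-3\eps}$, the terms $k\geq2$ in \eqref{eq:taylor} have total seminorm
\[
\ll D^{-4}YK^{1+\eps}D^{1/2}\ll K^{1-2\eps}D^{-3/2}.
\]
The error term in \eqref{eq:taylor} is smaller still. Therefore $\sum_{d\in\mathcal D}\E|\Sigma(\theta_d)|^2\gg K^2D^{-3}$, and \eqref{eq:compare} completes the proof.
\end{proof}

\section{Proof of the exponential sum estimates}\label{sec:expproof}
We prove Theorem \ref{thm:exp}, and may assume that $H$ is large. The second bound is Lemma \ref{le:large} with $I=J=(0,H]$ and $F=1$.

For the first bound let $|\theta|\leq H^{-1/4}(\log H)^2$, and use the notation of Lemma \ref{le:medium}. Let $t_j$ be the number of $p\in\mathcal P$ with $j\equiv-\omega_p\pmod{p^2}$. Then
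\[
N(H)=\sum_{0<j\leq H}\eta_j^{\mathcal P}-\sum_{p\in\mathcal P}R_p+\mathcal E,\qquad0\leq\mathcal E\leq\sum_{0<j\leq H}\binom{t_j}2.
\]
We have $\E\,\mathcal E\leq H(\sum_{p\in\mathcal P}p^{-2})^2\ll H^{1/10}$, so dropping $\mathcal E$ changes $\phi_H(\theta)$ by $O(|\theta|H^{1/10})=O(H^{-1/10})$.

Given $\eta^{\mathcal P}$, the variables $R_p$ are independent and lie in $[0,H^{1/10}+1]$. If $R_p'$ is a conditionally independent copy of $R_p$, then $|\theta(R_p-R_p')|\leq1/2$. From $\cos2\pi t\leq1-8t^2$ for $|t|\leq1/2$ we get
\[
\bigl|\E(e(-\theta R_p)\mid\eta^{\mathcal P})\bigr|^2=\E\bigl(\cos2\pi\theta(R_p-R_p')\mid\eta^{\mathcal P}\bigr)\leq1-16\theta^2V_p.
\]
Hence
\[
|\phi_H(\theta)|\leq\E\exp\Bigl(-8\theta^2\sum_{p\in\mathcal P}V_p\Bigr)+O(H^{-1/10}),
\]
and it remains to apply Lemma \ref{le:medium}. \qed

\section{Proof of Theorem \ref{thm:local}}
Put $z=(m-\rho H)/\sigma_H$. Fourier inversion gives
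\[
\sigma_H\,\P(N(H)=m)=\frac1{2\pi}\int_{-\pi\sigma_H}^{\pi\sigma_H}\E\bigl(e^{it\Delta(H)/\sigma_H}\bigr)e^{-itz}\,dt.
\]
Fix $R\geq1$. By Lemma \ref{le:GMR} the variable $\Delta(H)/\sigma_H$ converges in law to the standard Gaussian, so the expectation tends to $e^{-t^2/2}$ uniformly for $|t|\leq R$. Its modulus is $|\phi_H(t/(2\pi\sigma_H))|$ and $\sigma_H\asymp H^{1/4}$. Thus by Theorem \ref{thm:exp} the range $|t|>R$ contributes
\[
\ll\int_R^\infty e^{-c't^2}dt+H^{-1/10}(\log H)^2
\]
for an absolute constant $c'>0$. Letting $H\to\infty$ and then $R\to\infty$, we find that uniformly in $z$
\[
\sigma_H\,\P(N(H)=m)=\frac1{2\pi}\int_\R e^{-t^2/2-itz}dt+o(1)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}+o(1).
\]
\qed

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixproof}
We regard $f_j$ as a function of $g_0,\dots,g_{\ell-1}$ and show that $\E^0\prod_jf_j\circ\tau^{h_j}\to\prod_j\E^0f_j$. The proof is by induction on $k$, for all $\ell$ at once, in the manner of Marcus \cite{Marcus}. The case $k=1$ is trivial.

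Let $k\geq2$ and take a sequence of tuples with $\min_j(h_{j+1}-h_j)\to\infty$. Passing to a subsequence, we may assume that the largest difference is $h_{i+1}-h_i$ for a fixed $i$. By stationarity we may take $h_i=-\ell$. Put $h=h_{i+1}$ and
\[
\Phi_1=\prod_{j\leq i}f_j\circ\tau^{h_j},\qquad\Phi=\Phi_1-\E^0\Phi_1,\qquad\Psi=\prod_{j>i}f_j\circ\tau^{h_j-h}.
\]
The induction hypothesis gives the limits of $\E^0\Phi_1$ and $\E^0\Psi$, so we need only show that $\E^0(\Phi\cdot\Psi\circ\tau^h)\to0$.

Proposition \ref{pr:high}(a) applies with $B=2k$ and $\Theta=h^{-1/4+\eps}$. Combining it with the spectral theorem and Cauchy-Schwarz, we get
\[
|\E^0(\Phi\cdot\Psi\circ\tau^h)|\leq\nu_{\Phi,\Phi}([-2\Theta,2\Theta])^{1/2}+o(1).
\]
For fixed $M$ and large $h$ we have
\[
\nu_{\Phi,\Phi}([-2\Theta,2\Theta])\leq2\,\E^0\Bigl(\frac1M\sum_{m=1}^M\Phi\circ\tau^m\Bigr)^2.
\]
Open the square and apply the induction hypothesis to the $i<k$ functions $(f_j\circ\tau^m)(f_j\circ\tau^{m'})$, each of which depends on at most $\ell+M$ consecutive gaps. The right-hand side then tends to
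\[
\frac2{M^2}\sum_{m,m'=1}^M\Bigl(\prod_{j\leq i}\E^0(f_j\cdot f_j\circ\tau^{m-m'})-\prod_{j\leq i}(\E^0f_j)^2\Bigr).
\]
This tends to $0$ as $M\to\infty$. For $k=2$ we have $i=1$ and this is the mean ergodic theorem. For $k>2$ it follows from the case $k=2$. \qed

We can now also justify the claim about the spectrum in the first remark. Let $f$ be a function of $g_0,\dots,g_{\ell-1}$ with values in $[-1,1]$ and mean zero. Apply Proposition \ref{pr:high}(a) with $\Phi=f\circ\tau^{-\ell}$, $\Psi=f$, and $\Theta$ fixed. It shows that the real measure $(1-\psi(t/\Theta))\,d\nu_{f,f}(t)$ has rapidly decreasing Fourier coefficients. So $\nu_{f,f}$ has a smooth density away from $0$, and by ergodicity it has no atom at $0$. The translates of such $f$ span a dense subspace of the square-integrable functions of the gaps with mean zero, which proves absolute continuity.

\section{Proof of Theorem \ref{thm:cov}}
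Let $K$ be large, put $\Theta=K^{-1/4+\eps}$, and let $d\nu_0(t)=\psi(t/\Theta)\,d\nu(t)$. For $K\leq h\leq2K$, Proposition \ref{pr:high}(b) gives
\[
C(h)=\int e(ht)\,d\nu_0(t)+O(K^{-A}).
\]
By \eqref{eq:mass} the total mass of $\nu_0$ is $O(K^{-3/8+2\eps})$, which proves the point-wise bound.

By \eqref{eq:peak} every interval of length $1/K$ has $\nu_0$-measure $O(K^{-1/2+7\eps})$. Majorizing the sum over $h$ with the Fej\'er weights $2(1-|h|/(4K))$ for $|h|\leq4K$, we obtain
\[
\sum_{K\leq h\leq2K}C(h)^2\ll1+K\iint\frac{d\nu_0(t)\,d\nu_0(t')}{(1+K\|t-t'\|)^2}\ll K\cdot K^{-3/8+2\eps}\cdot K^{-1/2+7\eps}=K^{1/8+9\eps}.
\]
A dyadic decomposition gives the upper bound for the mean square.

For the lower bound we expand
\[
\E^0|\Sigma(\theta)|^2=\sum_{|h|\leq K}C(h)a(h)e(\theta h),\qquad a(h):=\sum_mw\Bigl(\frac mK\Bigr)w\Bigl(\frac{m+h}K\Bigr)\ll K.
\]
The points $\theta_d$ of Proposition \ref{pr:lower} are spaced by $\gg D^{-3}\geq1/K$. By that proposition, Cauchy-Schwarz, and \eqref{eq:ls},
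\[
K^{4-2\eps}D^{-7}\ll\sum_{d\in\mathcal D}\bigl(\E^0|\Sigma(\theta_d)|^2\bigr)^2\ll K^3\sum_{|h|\leq K}C(h)^2.
\]
Since $D=K^{1/8+2\eps}$ and $C(-h)=C(h)$, we get $1+\sum_{1\leq h\leq K}C(h)^2\gg K^{1/8-16\eps}$. As $\eps$ can be taken arbitrarily small, the theorem follows. \qed

\end{document}
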